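\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}

\title{\bf\Large The Erd\H{o}s--Ko--Rado theorem under a positive codegree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-sets has minimum positive codegree at least $r$ if every $(k-1)$-set that lies in one of its members lies in at least $r$ of them. Let $1\le r\le k$. Balogh, Lemons and Palmer proved that, for sufficiently large $n$, an intersecting family $\F\subseteq\binom{[n]}{k}$ with this property satisfies
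$$|\F|\le\sum_{i\ge r}\binom{2r-1}{i}\binom{n-2r+1}{k-i}.$$
Their lower bound on $n$ is doubly exponential in $k$, and Frankl and Wang reduced it to an exponential one. We prove the inequality for all $n\ge 2k+4$ and show that the extremal family is unique in this range. We also prove the inequality for $n=2k$, $2k+1$ and $2k+2$, which leaves only $n=2k+3$ undecided. The main tool is a sharp size-sensitive form of Katona's intersecting shadow theorem, obtained by an induction over restricted universes.
\end{abstract}

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$, and we use $2^{X}$ and $\binom{X}{k}$ for the families of all subsets and all $k$-subsets of $X$. We abbreviate $A\cup\{y\}$ to $A+y$, and use this notation only when $y\notin A$. A family is \textit{$t$-intersecting} if any two of its members, not necessarily distinct, share at least $t$ elements, and \textit{intersecting} if this holds for $t=1$. It is an \textit{up-set} if it is closed under taking supersets. The $j$-th \textit{layer} of $\G\subseteq2^{[n]}$ is $\G^{(j)}=\G\cap\binom{[n]}{j}$. The \textit{shadow} $\partial\F$ of $\F\subseteq\binom{[n]}{k}$ consists of the $(k-1)$-sets contained in some member of $\F$. A \textit{copy} of a family is its image under a permutation of $[n]$.

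By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, an intersecting family $\F\subseteq\binom{[n]}{k}$ with $n\ge2k$ has at most $\binom{n-1}{k-1}$ members. The bound is attained by a star, that is, by all $k$-sets through one point. Starting with Hilton and Milner \cite{HM}, many authors have asked what happens under conditions that exclude stars.

In 2021, Balogh, Lemons and Palmer \cite{BLP} introduced a local condition of this kind. The \textit{minimum positive codegree} $\delta^+(\F)$, also called the shadow degree, is the largest $r$ such that every $E\in\partial\F$ lies in at least $r$ members of $\F$. A star has $\delta^+=1$, and a non-empty intersecting family of $k$-sets has $\delta^+\le k$. For $1\le r\le k$ and $n\ge 2k$, put
$$\LL_r=\{A\subseteq[n]:|A\cap[2r-1]|\ge r\}.$$
Then $\LL_r^{(k)}$ is intersecting and $\delta^+(\LL_r^{(k)})\ge r$.

\begin{theorem}[Balogh, Lemons and Palmer \cite{BLP}]\label{blp}
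Let $1\le r\le k$ and $n\ge n_0(k,r)$. If $\F\subseteq\binom{[n]}{k}$ is intersecting and $\delta^+(\F)\ge r$, then $|\F|\le|\LL_r^{(k)}|$.
\end{theorem}

The case $r=1$ is the Erd\H{o}s--Ko--Rado theorem, where $n_0=2k$. For larger $r$, the true range of $n$ has remained open. The proof in \cite{BLP} uses delta-systems. It gives a polynomial bound on $n_0$ for $r\in\{2,3\}$ and a bound doubly exponential in $k$ in general. Spiro \cite{S} treated $t$-intersecting families for large $n$. For $4\le r\le k$, the best range known to us is due to Frankl and Wang \cite{FW}, who proved Theorem \ref{blp} for
$$n\ge 2(r+1)^rk\binom{2k-1}{k}\Big/\binom{2r-1}{r}.$$

Our approach has a parallel in the study of \textit{cross-intersecting} families, in which every member of one family meets every member of the other. Frankl \cite{F16} showed that if $n\ge2k+t$, the families $\mathcal A\subseteq\binom{[n]}{k+t}$ and $\mathcal B\subseteq\binom{[n]}{k}$ are cross-intersecting, and $\mathcal A$ is $t$-intersecting, then
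\begin{equation}\label{fr}
|\mathcal A|+|\mathcal B|\le\binom nk.
\end{equation}
He conjectured a refinement for families $\mathcal A$ containing a clique, and Wu, Feng and Li \cite{WFL} proved it. Building on \cite{F20}, they keep only one consequence of the clique in their inductive step: all sets lie in a \textit{restricted universe} $\{A:|A\cap[m]|\ge h\}$. This consequence survives shifting, and a version of \eqref{fr} for restricted universes then closes the induction. Jia, Xiang, Xiao and Zhang \cite{JXXZ} recently generalized their theorem.

\section{Main results}

We show that Theorem \ref{blp} holds in almost the whole Erd\H{o}s--Ko--Rado range, for every $r$.

\begin{theorem}\label{main}
Let $1\le r\le k$ and $n\ge2k$ with $n\ne2k+3$. If $\F\subseteq\binom{[n]}{k}$ is intersecting and $\delta^+(\F)\ge r$, then
$$|\F|\le|\LL_r^{(k)}|=\sum_{i\ge r}\binom{2r-1}{i}\binom{n-2r+1}{k-i}.$$
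For $n\ge2k+4$, equality holds only if $\F$ is a copy of $\LL_r^{(k)}$.
\end{theorem}

For $n<2k$ the whole of $\binom{[n]}{k}$ is intersecting, so the range cannot be extended below $2k$. We expect the inequality to hold for $n=2k+3$ as well, but we have not proved it.

Shifting does not preserve the codegree condition. We replace the condition by a consequence that does survive shifting, and then prove a suitable strengthening of \eqref{fr}. The consequence is an upper bound on the \textit{excess}
$$\xi_j(\G)=|\partial\G^{(j)}|-|\G^{(j)}|$$
of the up-set generated by $\F$. Katona's intersecting shadow theorem \cite{K} says that $\xi_j(\G)\ge0$ for every intersecting $\G$. When $n=2k+t+1$, inequality \eqref{fr} is this statement for the complements of the members of $\mathcal A$, and their excess is the slack in \eqref{fr} for the largest possible $\mathcal B$. Our second theorem gives the lower bound on the excess that we need.

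\begin{theorem}\label{key}
Let $1\le r\le\ell$, $d=n-2\ell\ge1$ and $e\in\{0,1\}$. If $e=1$, assume that $d\le2$. Then every intersecting up-set $\G\subseteq2^{[n]}$ satisfies
$$\xi_{\ell+e}(\G)-\xi_{\ell+e}(\LL_r)\ge\frac{2(\ell-r+ed)}{d(r+1)}\left(|\G^{(\ell)}|-|\LL_r^{(\ell)}|\right).$$
Moreover, if $e=0$, $r<\ell$, $|\G^{(\ell)}|=|\LL_r^{(\ell)}|$ and $\xi_\ell(\G)=\xi_\ell(\LL_r)$, then $\G^{(\ell)}$ is a copy of $\LL_r^{(\ell)}$.
\end{theorem}

Taking $e=0$ and $r=\ell$ gives Katona's inequality for $n>2\ell$. Other refinements of that inequality appear in \cite{F91,FK,LM}. Applying Theorem \ref{key} to the up-set generated by a uniform family, we get the following.

\begin{corollary}
Let $1\le r\le\ell<n/2$. If $\HH\subseteq\binom{[n]}{\ell}$ is intersecting and $|\HH|\ge|\LL_r^{(\ell)}|$, then $|\partial\HH|\ge|\partial\LL_r^{(\ell)}|$.
\end{corollary}

To prove Theorem \ref{key}, we regard a family as a collection of restricted universes on an initial segment $[s]$, one for each trace outside it, and we increase $s$ one step at a time. The step is a variant of the pushing--pulling method of Ahlswede and Khachatrian \cite{AK}, in which we also keep track of shadows. Restricted universes also appear in \cite{WFL}.

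\section{Proof of Theorem \ref{key}}

For $a<b$, the \textit{shift} $s_{a,b}$ of \cite{EKR} acts on a family as follows. Each member $A$ with $b\in A$ and $a\notin A$ is replaced by $(A\setminus\{b\})+a$, unless that set is already a member. A family is \textit{shifted} if no shift changes it. Finitely many shifts make any family shifted. We use these standard facts; see \cite{F87}.

\begin{lemma}\label{shift}
A shift maps an intersecting up-set to an intersecting up-set with the same layer sizes. For every uniform family $\HH$ we have $\partial s_{a,b}(\HH)\subseteq s_{a,b}(\partial\HH)$. In particular, a shift does not increase any excess.
\end{lemma}

Call $\G\subseteq2^{[n]}$ \textit{$s$-symmetric} if it is a shifted intersecting up-set that is invariant under all permutations of $[s]$. Fix such a family with $1\le s<n$, and put $Y=[s+2,n]$. The \textit{fibre} of $\G$ over $T\subseteq Y$ is
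$$\G_T=\{A\subseteq[s+1]:A\cup T\in\G\}.$$
Consider the restricted universes
\begin{align*}
\U_i&=\{A\subseteq[s+1]:|A|\ge i\}&&(0\le i\le s+2),\\
\U_{i+1/2}&=\{A\subseteq[s+1]:|A\cap[s]|\ge i\}&&(1\le i\le s).
\end{align*}
They form a chain that decreases as the index grows. By a \textit{half-integer} we mean a number $i+\frac12$ with $i$ an integer.

\begin{lemma}\label{height}
Every fibre $\G_T$ equals $\U_{h(T)}$ for a unique index $h(T)$, called the height of $T$. The heights satisfy
\begin{align}
\lceil h(T)\rceil-1\le h(T+y)&\le h(T)&&\text{for } y\in Y\setminus T,\label{lip}\\
h(T)+h(T')&\ge s+2&&\text{for } T\cap T'=\emptyset.\label{dis}
\end{align}
\end{lemma}

\begin{proof}
The empty fibre is $\U_{s+2}$. Otherwise let $i$ be the least size of a member of $\G_T$. If $i=0$, or if some member of size $i$ contains $s+1$, then $\G_T=\U_i$, since $\G$ is a shifted up-set and is symmetric on $[s]$. In the remaining case the members of size $i$ are exactly the $i$-subsets of $[s]$, and $\G_T=\U_{i+1/2}$.

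The upper bound in \eqref{lip} holds because $\G$ is an up-set. Let $c=\lceil h(T)\rceil$ and suppose that $h(T+y)<c-1$. Then $\G_{T+y}$ contains a $(c-2)$-subset $A$ of $[s]$. Shifting $y$ to $s+1$ gives $A\cup\{s+1\}\in\G_T$. Hence $h(T)\le c-1$, a contradiction.

For \eqref{dis}, note that fibres over disjoint sets are cross-intersecting. The pair $\U_i,\U_{i'}$ is cross-intersecting exactly when $i+i'\ge s+2$, and so is the pair $\U_{i+1/2},\U_{i'}$. The pair $\U_{i+1/2},\U_{i'+1/2}$ is cross-intersecting exactly when $i+i'\ge s+1$. In each case, the condition says that the two indices add up to at least $s+2$.
\end{proof}

We gain one more symmetric coordinate by making all heights integers. If $s$ is odd, call the half-integer $(s+2)/2$ \textit{central}. All other half-integer indices come in pairs with sum $s+2$. A \textit{rounding} of $\G$ is a family $\G'$ with fibres $\U_{h'(T)}$, where $h'$ keeps the integer heights and treats the others as follows.
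\begin{itemize}
\item[(R1)] For each pair of non-central half-integers with sum $s+2$, choose one of the two values. Round it down wherever it occurs, and round the other value up.
\item[(R2)] If $s$ is odd, choose an intersecting up-set $\M\subseteq2^Y$, possibly empty. Round a central height $h(T)$ down if $T\in\M$, and up otherwise.
\end{itemize}

\begin{lemma}\label{round}
Every rounding $\G'$ is an intersecting up-set, and shifts inside $Y$ turn it into an $(s+1)$-symmetric family. For $1\le j\le n$, the change in the pair $(|\G^{(j)}|,|\partial\G^{(j)}|)$ is a sum over the sets $T$ with $h(T)=i+\frac12$ and $i+|T|=j$. Such a set contributes
$$\left(\binom{s}{i-1},\binom{s}{i-2}\right)\text{ if rounded down,}\qquad\left(-\binom si,-\binom{s}{i-1}\right)\text{ if rounded up.}$$
\end{lemma}

\begin{proof}
By \eqref{lip} and the rules, we have
\begin{equation}\label{lip2}
h'(T)-1\le h'(T+y)\le h'(T),
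\end{equation}
so $\G'$ is an up-set. Rounding lowers a height by at most $\frac12$. Hence \eqref{dis} could fail for $h'$ only if $h(T)$ and $h(T')$ are half-integers with sum $s+2$. In that case at least one of them is rounded up, so their sum does not decrease. Thus $\G'$ is intersecting.

The family $\G'$ is invariant under permutations of $[s+1]$. By \eqref{lip2}, it is unchanged by the shifts $s_{a,b}$ with $a\le s+1<b$. For $a<b$ in $Y$, the shift $s_{a,b}$ replaces the heights of $T+a$ and $T+b$ by their minimum and their maximum, for every $T\subseteq Y\setminus\{a,b\}$. This preserves \eqref{lip2}. So shifts inside $Y$ lead to an $(s+1)$-symmetric family.

Let $N(\G)$ consist of $\G$ and all sets obtained from its members by deleting one element. Its $(j-1)$-th layer is $\partial\G^{(j)}$. Write $\U_h=2^{[s+1]}$ for $h<1$. If $h(T)\le s+1$, then \eqref{lip} shows that the fibre of $N(\G)$ over $T$ is $\U_{h(T)-1}$. Likewise, the fibre of $N(\G')$ is $\U_{h'(T)-1}$ by \eqref{lip2}. If $h(T)=s+2$, then the fibre of $N(\G)$ is the union of the families $\U_{h(T+y)}$. These heights lie in $\{s+1,s+2\}$, so rounding does not affect this fibre.

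It remains to observe that $\U_i\setminus\U_{i+1/2}$ consists of the $\binom{s}{i-1}$ sets of size $i$ containing $s+1$, while $\U_{i+1/2}\setminus\U_{i+1}$ consists of the $\binom si$ sets of size $i$ avoiding it. Applying this with $i$ and with $i-1$ gives the stated contributions.
\end{proof}

The next lemma chooses $\M$. Let $\ell,d,e$ be as in Theorem \ref{key}.

\begin{lemma}\label{choice}
Let $s=2i-1$ with $1\le i\le\ell$. Put $\kappa=\ell-i$ and $m=|Y|=2\kappa+d$, and let $\T_j$ be the family of $j$-subsets of $Y$ of central height. There are an intersecting up-set $\M\subseteq2^Y$ and an integer $p$ with $0\le p\le\binom{m-1}{\kappa}$ such that
\begin{equation}\label{two}
|\T_\kappa\setminus\M|-|\T_\kappa\cap\M|\le\frac{dp}{\kappa+d},\qquad|\T_{\kappa+e}\cap\M|\ge\frac{(\kappa+ed)p}{\kappa+d}.
\end{equation}
If $e=0$, we may take $p=|\T_\kappa\setminus\M|$.
\end{lemma}

\begin{proof}
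In each case we define a family $\PP\subseteq\T_\kappa$ and pick an element $y\in Y$ of maximum degree in $\PP$. Let $p$ be the number of members of $\PP$ avoiding $y$. Clearly $p\le\binom{m-1}{\kappa}$. The degree of $y$ is at least $\kappa|\PP|/m$, which rearranges to
\begin{equation}\label{pop}
|\PP|-p\ge\frac{\kappa p}{\kappa+d}.
\end{equation}

If $e=0$, take $\PP=\T_\kappa$ and $\M=\{S\subseteq Y:y\in S\}$. Both parts of \eqref{two} follow from \eqref{pop}.

Now let $e=1$. Put $\V=\{T\in\binom Y\kappa:h(T)\le i+\frac12\}$, and let $\PP$ consist of the members of $\V$ that are disjoint from some member of $\V$. By \eqref{dis}, we have $\PP\subseteq\T_\kappa\subseteq\V$. Let $\M$ consist of the sets $S\subseteq Y$ that contain a member of $\V\setminus\PP$, together with those that contain both $y$ and a member of $\V$. Every member of $\V\setminus\PP$ meets every member of $\V$, so $\M$ is an intersecting up-set. The family $\T_\kappa\setminus\M$ consists of the $p$ members of $\PP$ avoiding $y$, and the other members of $\PP$ lie in $\M$. So \eqref{pop} gives the first part of \eqref{two}.

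For the second part, put
$$\Q=\left\{S\in\binom{Y}{\kappa+1}:\text{both $S$ and $Y\setminus S$ contain a member of }\V\right\}.$$
By \eqref{lip} and \eqref{dis}, we have $\Q\subseteq\T_{\kappa+1}$. The members of $\Q$ containing $y$ lie in $\M$, so it is enough to find $p$ of them.

If $d=1$, take the sets $Y\setminus T$ with $T\in\PP$ and $y\notin T$.

If $d=2$, then $\Q$ is closed under complementation in $Y$, so all elements of $Y$ have the same degree in $\Q$. We may therefore count the members of $\Q$ containing $n$ instead. Let $T\in\PP$ avoid $n$, and let $T'\in\V$ be disjoint from $T$. Since $\G$ is shifted, $\V$ is shifted on $Y$. If $n\in T'$, we replace $n$ by one of the two elements of $Y\setminus(T\cup T')$, so we may assume that $n\notin T'$. Then $T+n\in\Q$. By the choice of $y$, there are at least $p$ such sets $T$.
\end{proof}

For the equality case, we need to undo shifts.

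\begin{lemma}\label{undo}
Let $1\le r<\ell<n/2$, and let $\HH\subseteq\binom{[n]}{\ell}$ be intersecting. If $\HH'=s_{a,b}(\HH)$ is a copy of $\LL_r^{(\ell)}$ and $|\partial\HH'|=|\partial\HH|$, then $\HH$ is also a copy of $\LL_r^{(\ell)}$.
\end{lemma}

\begin{proof}
Write $\HH'=\{A\in\binom{[n]}{\ell}:|A\cap X|\ge r\}$ with $|X|=2r-1$. If $X$ contains both or neither of $a,b$, then $\HH'$ is symmetric in $a$ and $b$, which forces $\HH=\HH'$. Otherwise $a\in X$ and $b\notin X$, since $s_{a,b}$ fixes $\HH'$.

Consider the $(\ell-1)$-sets $B\subseteq[n]\setminus\{a,b\}$ with $|B\cap X|=r-1$. Exactly one of $B+a$ and $B+b$ belongs to $\HH$, and we colour $B$ by $a$ or $b$ accordingly. On all other sets, $\HH$ agrees with $\HH'$.

Suppose that $B$ and $B'$ have different colours and differ by exchanging one element of $X$ for another. Put $E=B\cap B'$. Both $E+a$ and $E+b$ lie in $\partial\HH$, so $E+b\in s_{a,b}(\partial\HH)$. But $E+b$ has only $r-2$ elements in $X$, so it is not in $\partial\HH'$. By Lemma \ref{shift}, this contradicts $|\partial\HH'|=|\partial\HH|$.

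Hence the colour of $B$ depends only on $B\setminus X$, which is an $(\ell-r)$-subset of a fixed $(n-2r)$-set. Disjoint sets $B$ have the same colour, because $\HH$ is intersecting. Choosing complementary halves of $X\setminus\{a\}$, we see that disjoint $(\ell-r)$-sets have the same colour. Their disjointness graph is connected, since $n-2r>2(\ell-r)$. So only one colour occurs, and $\HH$ is either $\HH'$ or its image under the transposition of $a$ and $b$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{key}.}
The numbers
$$\gamma_i=\frac{2(\ell-i+ed)}{d(i+1)}\qquad(0\le i\le\ell)$$
are non-negative and strictly decreasing. Fix $\gamma\in[\gamma_r,\gamma_{r-1}]$ and put
$$J(\G)=\gamma|\G^{(\ell)}|-\xi_{\ell+e}(\G).$$
We show that $J(\G)\le J(\LL_r)$. The choice $\gamma=\gamma_r$ then gives the required inequality. By Lemma \ref{shift}, shifts do not decrease $J$.

For $1\le i\le\ell$, with $\kappa$ and $m$ as in Lemma \ref{choice}, set
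$$c_i=\binom{2i-1}{i},\qquad\lambda_i=c_i\binom{m-1}{\kappa}\frac{d(\gamma-\gamma_i)}{\kappa+d}.$$
Then $\lambda_i\le0$ for $i<r$, and $\lambda_i\ge0$ for $i\ge r$.

\begin{claim}\label{step}
Let $\G$ be $s$-symmetric with $1\le s<n$. There is an $(s+1)$-symmetric family $\G''$ such that $J(\G'')\ge J(\G)-\lambda_i$ if $s=2i-1$ with $r\le i\le\ell$, and $J(\G'')\ge J(\G)$ otherwise.
\end{claim}

\begin{proof}[Proof of claim]
Make the choices in (R1) at random, rounding the value $i+\frac12$ down with probability $(s+1-i)/(s+1)$. The two probabilities in a pair add up to $1$, as required. By Lemma \ref{round}, a set of non-central height $i+\frac12$ changes the size of its layer by
$$\frac{s+1-i}{s+1}\binom{s}{i-1}-\frac{i}{s+1}\binom si=0$$
in expectation. It changes the size of the shadow of that layer by
\begin{equation}\label{neg}
\frac{s+1-i}{s+1}\binom{s}{i-2}-\frac{i}{s+1}\binom{s}{i-1}=-\frac{1}{s+1}\left(\binom{s}{i-2}+\binom{s}{i-1}\right)<0
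\end{equation}
in expectation. So we can fix these choices in such a way that the non-central heights make a non-negative total contribution to $J$.

Now let $s=2i-1$. Then $\binom si=\binom{s}{i-1}=c_i$ and $\binom{s}{i-2}=\frac{i-1}{i+1}c_i$. Rounding a central height down adds $c_i$ sets to the corresponding layer and lowers its excess by $2c_i/(i+1)$. Rounding it up removes $c_i$ sets and leaves the excess unchanged.

If $i>\ell$, take $\M=\emptyset$. Only layers above the $\ell$-th are affected, so the central heights contribute nothing to $J$. If $i\le\ell$, they lower $J$ by exactly
\begin{equation}\label{loss}
c_i\left(\gamma\big(|\T_\kappa\setminus\M|-|\T_\kappa\cap\M|\big)-\frac{2}{i+1}|\T_{\kappa+e}\cap\M|\right).
\end{equation}
For the family $\M$ of Lemma \ref{choice}, this is at most
\begin{equation}\label{loss2}
c_i\,p\,\frac{d(\gamma-\gamma_i)}{\kappa+d}\le\max\{\lambda_i,0\}.
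\end{equation}
Shifting inside $Y$, as in Lemma \ref{round}, completes the proof.
\end{proof}

Shift the given family $\G$ until it is $1$-symmetric, and apply Claim \ref{step} for $s=1,\ldots,n-1$. The final family is $n$-symmetric, so it equals $\{A:|A|\ge j\}$ for some $j>n/2$. Its $\ell$-th layer is empty. Its $(\ell+1)$-th layer is either empty or, when $n=2\ell+1$, complete, and in both cases has excess $0$. So the final value of $J$ is $0$, and
\begin{equation}\label{sum}
J(\G)\le\sum_{i=r}^{\ell}\lambda_i.
\end{equation}

Next we compute $J(\LL_r)$. For $i\le\ell$, the family $\LL_i$ is $(2i-1)$-symmetric and all its heights are central. Its rounding with $\M=\{S\subseteq Y:2i+1\in S\}$ is $\LL_{i+1}$. For this rounding, both parts of \eqref{two} are equalities with $p=\binom{m-1}{\kappa}$. Hence \eqref{loss} gives $J(\LL_i)-J(\LL_{i+1})=\lambda_i$. Also $J(\LL_{\ell+1})=0$, since the $\ell$-th layer of $\LL_{\ell+1}$ is empty and its $(\ell+1)$-th layer is $\binom{[2\ell+1]}{\ell+1}$. So the right side of \eqref{sum} equals $J(\LL_r)$, which proves the inequality.

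Finally, assume the hypotheses of the second assertion, and take $\gamma_r<\gamma<\gamma_{r-1}$. Then $J(\G)=J(\LL_r)$, so every estimate leading to \eqref{sum} is tight. In particular, no shift in the process reduces the shadow of the $\ell$-th layer.

Consider a step with $s<2r-1$. By \eqref{neg}, there is no set $T$ of non-central height $i+\frac12$ with $i+|T|=\ell$. If $s=2i-1$, then also $\T_\kappa=\emptyset$. Indeed, otherwise \eqref{loss} is negative: for $p>0$ this follows from \eqref{loss2} and $\gamma<\gamma_i$, and for $p=0$ it follows from $\T_\kappa\subseteq\M$. Thus, before the step $s=2r-1$, the $\ell$-th layer is changed only by shifts.

At the step $s=2r-1$ we have $\lambda_r>0$, so $p=\binom{m-1}{\kappa}$. Then \eqref{pop} gives $\T_\kappa=\binom Y\kappa$. Hence the current family contains $[r,2r-1]\cup[n-\kappa+1,n]$. Being shifted, it contains all of $\LL_r^{(\ell)}$, and by comparing sizes we see that this is its whole $\ell$-th layer. Undoing the shifts one at a time with Lemma \ref{undo} shows that $\G^{(\ell)}$ is a copy of $\LL_r^{(\ell)}$.
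\hfill$\square$

\section{Proof of Theorem \ref{main}}

Call an up-set $\G\subseteq2^{[n]}$ \textit{$r$-sensitive} if, for every $E\notin\G$, the number of elements $y$ with $E+y\in\G$ is either $0$ or at least $r$.

\begin{lemma}\label{sens}
If $\F\subseteq\binom{[n]}{k}$ and $\delta^+(\F)\ge r$, then the up-set $\G$ generated by $\F$ is $r$-sensitive.
\end{lemma}

\begin{proof}
Let $E\notin\G$ and $E+x\in\G$. Choose $A\in\F$ with $A\subseteq E+x$. Then $x\in A$, and there are at least $r$ elements $y$ with $(A\setminus\{x\})+y\in\F$. None of them lies in $E$, because $E\notin\G$. Each of them therefore satisfies $E+y\in\G$.
\end{proof}

For an up-set $\G$, write $\Delta_j=|\G^{(j)}|-|\LL_r^{(j)}|$. The next lemma contains all that we use of the codegree condition.

\begin{lemma}\label{count}
If $\G$ is an $r$-sensitive up-set and $r\le\ell<n$, then
\begin{equation}\label{C}
(\ell+1-r)\Delta_{\ell+1}\ge(n-\ell-r)\Delta_\ell+r\big(\xi_{\ell+1}(\G)-\xi_{\ell+1}(\LL_r)\big).
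\end{equation}
\end{lemma}

\begin{proof}
Count the pairs $E\subset S$ with $|E|=\ell$ and $S\in\G^{(\ell+1)}$. A member of $\G^{(\ell)}$ occurs in $n-\ell$ pairs, and every other member of $\partial\G^{(\ell+1)}$ occurs in at least $r$ pairs. Hence
$$(\ell+1)|\G^{(\ell+1)}|\ge(n-\ell)|\G^{(\ell)}|+r\big(|\partial\G^{(\ell+1)}|-|\G^{(\ell)}|\big),$$
that is,
$$(\ell+1-r)|\G^{(\ell+1)}|\ge(n-\ell-r)|\G^{(\ell)}|+r\,\xi_{\ell+1}(\G).$$
For $\LL_r$ this is an equality, since each set in $\partial\LL_r^{(\ell+1)}\setminus\LL_r$ misses exactly $r$ elements of $[2r-1]$. Subtracting gives \eqref{C}.
\end{proof}

Together with Theorem \ref{key}, this shows that a surplus over $\LL_r$ passes from one layer to the next.

\begin{lemma}\label{up}
Let $\G$ be an $r$-sensitive intersecting up-set, let $\ell\ge r$, and suppose that $d=n-2\ell$ is positive and different from $3$. Then $\Delta_{\ell+1}\ge c\Delta_\ell$ for some $c>0$.
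\end{lemma}

\begin{proof}
If $d\le2$, apply Theorem \ref{key} with $e=1$. Then \eqref{C} gives
$$(\ell+1-r)\Delta_{\ell+1}\ge\left(n-\ell-r+\frac{2r(\ell-r+d)}{d(r+1)}\right)\Delta_\ell.$$
If $d\ge4$, apply Theorem \ref{key} with $e=0$ and with $\ell+1$ in place of $\ell$. Then \eqref{C} gives
$$(\ell+1-r)\left(1-\frac{2r}{(d-2)(r+1)}\right)\Delta_{\ell+1}\ge(n-\ell-r)\Delta_\ell.$$
In both cases, the coefficients on the two sides are positive.
\end{proof}

\begin{lemma}\label{even}
Let $\G$ be an $r$-sensitive intersecting up-set and let $r\le\ell\le n/2$. If $n$ is even or $n=2\ell+1$, then $\Delta_\ell\le0$.
\end{lemma}

\begin{proof}
Of each pair of complementary sets, $\G$ contains at most one and $\LL_r$ contains exactly one. Hence $\Delta_j+\Delta_{n-j}\le0$ for all $j$.

If $n$ is even, this gives $\Delta_{n/2}\le0$, and Lemma \ref{up} then gives $\Delta_j\le0$ for $j=n/2-1,\ldots,\ell$ in turn. If $n=2\ell+1$, Lemma \ref{up} gives $(1+c)\Delta_\ell\le\Delta_\ell+\Delta_{\ell+1}\le0$.
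\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Let $\G$ be the up-set generated by $\F$. It is intersecting, it is $r$-sensitive by Lemma \ref{sens}, and $\G^{(k)}=\F$. We must show that $\Delta_k\le0$. For $2k\le n\le2k+2$, this is Lemma \ref{even}. From now on let $n\ge2k+4$. By Lemma \ref{up},
\begin{equation}\label{last}
\Delta_{k+1}\ge c\Delta_k\quad\text{for some }c>0.
\end{equation}

If $n$ is even, Lemma \ref{even} gives $\Delta_{k+1}\le0$. If $n$ is odd, consider
$$\G^+=\{A\subseteq[n+1]:A\cap[n]\in\G\}.$$
This is an $r$-sensitive intersecting up-set on an even number of points. Its $(k+1)$-th layer has size $|\G^{(k+1)}|+|\G^{(k)}|$, and the same construction turns $\LL_r$ on $[n]$ into $\LL_r$ on $[n+1]$. So Lemma \ref{even} gives $\Delta_k+\Delta_{k+1}\le0$.

For either parity, \eqref{last} now yields $\Delta_k\le0$. It also shows that $\Delta_k=0$ forces $\Delta_{k+1}=0$.

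Suppose that $\Delta_k=\Delta_{k+1}=0$. By \eqref{C}, we have $\xi_{k+1}(\G)\le\xi_{k+1}(\LL_r)$. Theorem \ref{key}, with $e=0$ and $\ell=k+1$, gives the reverse inequality and shows that $\G^{(k+1)}$ is a copy of $\LL_r^{(k+1)}$. After relabelling, assume that $\G^{(k+1)}=\LL_r^{(k+1)}$.

Every $k$-set outside $\LL_r$ has a $(k+1)$-element superset outside $\LL_r$. Indeed, if it has at most $r-2$ elements in $[2r-1]$, we can add any element, and if it has exactly $r-1$, we can add an element outside $[2r-1]$. Since $\G$ is an up-set, it follows that $\F\subseteq\LL_r^{(k)}$. The two families have the same size, so they are equal.
\hfill$\square$

\medskip
The missing value $n=2k+3$ would follow from the case $e=1$, $d=3$ of Theorem \ref{key}. The restriction $d\le2$ is needed only in the proof of Lemma \ref{choice}.

\end{document}
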